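\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On weight and orthogonality to the generic type\\ in free and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\G}{\bar G}
\newcommand{\Tr}{\mathcal T}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the theory of a nonabelian free group, or of any noncyclic torsion-free hyperbolic group, every type which is nonorthogonal to the generic type has infinite weight. This strengthens Pillay's theorem that the generic type of the free group has infinite weight. We also show that every nonalgebraic type of a tuple of group elements over $\emptyset$ has infinite weight, and that the converse of the first result fails in the free group.
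\end{abstract}

\section{Introduction and preliminaries}
Sela \cite{Sela8} showed that torsion-free hyperbolic groups are stable. For the common theory $T_{fg}$ of the nonabelian free groups, Pillay \cite{Pillay-weight} proved that the generic type $p_{0}$ has infinite weight, so that $T_{fg}$ is not strongly stable. Sklinos \cite{Sklinos} found an infinite independent set witnessing this inside $F_{\omega}$. Br\"uck \cite{Bruck} extended the result to every nonalgebraic $1$-type over $\emptyset$ {\em which is realized in a free group}. These arguments use Whitehead's methods, and concern elements of actual free groups. Such elements realize only countably many of the continuum many $1$-types over $\emptyset$.

Here we deal with arbitrary types, over arbitrary parameters, in the theory of any noncyclic torsion-free hyperbolic group. Our main result (Theorem \ref{main}) is that a tuple which forks with one generic element forks with each of infinitely many independent ones. It follows that {\em every type nonorthogonal to $p_{0}$, in any imaginary sort, has infinite weight} (Corollary \ref{orth}). In other words, $p_{0}$ is orthogonal to all types of finite weight. This can be compared with the theorem of Perin, Pillay, Sklinos and Tent \cite{PPST} that $p_{0}$ is foreign to all interpretable abelian groups. Along the way we remove the realizability hypothesis from Br\"uck's theorem (Theorem \ref{empty}). One might then expect infinite weight to be equivalent to nonorthogonality to $p_{0}$. Theorem \ref{converse} shows that it is not.

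Besides Sela's theorems, we use the description of definable sets by Kharlampovich and Myasnikov \cite{KM}, which builds on the negligible sets of Bestvina and Feighn. That description concerns one set at a time, and we use stability to extract from it a statement which is uniform in parameters. Our test words are of the kind introduced by Merzlyakov. Words whose values have small cancellation uniformly in their arguments appear in \cite{CGN} and \cite{KS}; we prove directly the simple case that we need. The successive changes of basis in Theorem \ref{main} are modelled on those in \cite{Pillay-weight} and \cite{Sklinos}.

The rest of this section collects what we need about hyperbolic groups and stability. The results are stated and proved in section 2.

\subsection{Hyperbolic groups}
Throughout, $\Gamma$ is a noncyclic torsion-free hyperbolic group, for example $F_{2}$, and $T$ is its theory in the language of groups. The identity is written $1$. The letters $e,e_{1},e_{2},\ldots$ denote new free generators.

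\begin{Fact}[Sela \cite{Sela7}, \cite{Sela8}; see also \cite{GLS}]\label{sela}
$T$ is stable, and $\Gamma$ is an elementary substructure of $\Gamma*\gen{e}$.
\end{Fact}

Let $H=\Gamma*\gen{e_{1}}*\cdots*\gen{e_{k}}$, where $k\geq 1$. When $k=1$ we write $e$ for $e_{1}$. The group $H$ is again torsion-free hyperbolic. By repeated use of Fact \ref{sela}, $\Gamma$ and each $\Gamma*\gen{e_{i}}$ are elementary in $H$. Words, and the Cayley graph of $H$, will refer to a finite generating set of $\Gamma$ together with $e_{1},\ldots,e_{k}$.

We use two standard properties of hyperbolic groups (see \cite{BH}). First, a $(\lambda,\mu)$-quasigeodesic lies in a uniformly bounded neighbourhood of any geodesic with the same endpoints. Second, if $a$ has infinite order and $a^{i}$ is conjugate to $a^{j}$, then $i=\pm j$.

Collapsing each coset $g\Gamma$ in the Cayley graph to a point gives a Bass--Serre tree $\Tr$. For each $g\in H$ and $i\leq k$ it has an oriented edge of {\em colour} $i$ from $g\Gamma$ to $ge_{i}\Gamma$. The action of $H$ preserves orientations and colours, and {\em no nontrivial element fixes an edge}. Let $v$ be the vertex $\Gamma$, and put
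$$|g|=d(v,gv).$$
So $|gh|\leq |g|+|h|$, and $|g|=0$ iff $g\in\Gamma$. The projection $g\mapsto gv$ from the Cayley graph to $\Tr$ does not increase distances. It takes a geodesic from $g$ to $h$ onto the segment $[gv,hv]$, because every $e_{i}$-edge separates the Cayley graph.

A {\em piece} of a tuple of words is a nonempty subword which occurs in the tuple in at least two different ways. The two occurrences may overlap, and the second may be an occurrence of the inverse word.

\begin{Definition}\label{rep}
A set $P\subseteq H^{m}$ is {\em repetitive} if there are $N,\lambda,\mu$ with the following property. Every $(p_{1},\ldots,p_{m})\in P$ is represented by a tuple $(\tilde p_{1},\ldots,\tilde p_{m})$ of $(\lambda,\mu)$-quasigeodesic words, such that some $\tilde p_{j}$ is a concatenation of at most $N$ words, each a single letter or a piece of the tuple.
\end{Definition}

\begin{Fact}[Kharlampovich and Myasnikov \cite{KM}]\label{km}
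If $P\subseteq H^{m}$ is definable in $H$ with parameters, then $P$ or its complement is repetitive.
\end{Fact}
\noindent
{\em Explanation.} Theorem 24 of \cite{KM} (Theorem 13 for free groups) says that $P$ or its complement is a ``sub-multipattern". By Definitions 6 and 23 there, such a set is contained in a finite union of sets of the following kind. The tuples have uniformly quasigeodesic representatives, and at least one coordinate is obtained, without cancellation, from a fixed word in constants and variables by substituting pieces for the variables. Take $N$ to bound the lengths of these finitely many fixed words.

\subsection{Stability}
We work in a sufficiently saturated elementary extension $\G$ of $\Gamma$, and view $H$ as an elementary substructure of $\G$. Our reference for forking and stable groups is \cite{Pillay-book}.

\begin{Definition}
The {\em preweight} of $tp(c/A)$ is the supremum of the cardinalities of $A$-independent sets of tuples each of which forks with $c$ over $A$. The {\em weight} of a type is the supremum of the preweights of its nonforking extensions.
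\end{Definition}

So infinite preweight implies infinite weight. (In \cite{Pillay-weight} ``weight" is used for preweight. Theorems \ref{empty}, \ref{main} and \ref{converse} below all give infinite preweight.) Two types are {\em nonorthogonal} if, over some set $B$, they have nonforking extensions with realizations that fork with each other over $B$.

A definable subset of a stable group is {\em generic} if finitely many left translates of it cover the group. Genericity is preserved by inversion and by translation on either side, and of a definable set and its complement at least one is generic. An element is generic over $B$ if it lies in no nongeneric $B$-definable set. An element generic over $A$ is generic over $B\supseteq A$ iff it is independent from $B$ over $A$.

\begin{Fact}\label{generic}
$T$ has a unique generic type over every set, and $e$ is generic over $\Gamma$.
\end{Fact}
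\noindent
{\em Explanation.} This is well known, by an argument of Poizat \cite{Poizat} (see also \cite{Pillay-forking}). Let $X$ be generic and $\Gamma$-definable. By Fact \ref{sela}, $\gamma e\in X$ for some $\gamma\in\Gamma$. An automorphism of $\Gamma*\gen{e}$ fixes $\Gamma$ and takes $\gamma e$ to $e$, so $e\in X$. Hence $tp(e/\Gamma)$ is the only generic type over the model $\Gamma$, and the group is connected.

\vspace{2mm}
\noindent
We write $p_{0}$ for the generic type over $\emptyset$. It is stationary, and the unique generic type of $\G^{k}$ is the type of $k$ independent generics. By induction on $k$, the elements $e_{1},\ldots,e_{k}$ are independent generics.

In formulas, $x$ will always be a single distinguished variable of the group sort. The parameter variables $\bar z$ may be imaginary.

\begin{Definition}
A formula $\phi(x,\bar z)$ is {\em small} if $\phi(x,\bar c)$ is nongeneric for every $\bar c$ in $\G$.
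\end{Definition}

\begin{Fact}\label{small}
(i) If $g$ is not generic over $B$, then $\phi(g,\bar c)$ holds for some small formula $\phi(x,\bar z)$ without parameters and some $\bar c$ from $B$.
\newline
(ii) Let $\psi(x,\bar z)$ be a formula over $\Gamma$. If $\psi(e,\bar c)$ is false in $\Gamma*\gen{e}$ for all $\bar c$ from $\Gamma$, then $\psi$ is small.
\end{Fact}
\noindent
{\em Explanation.} By definability of $p_{0}$, for any $\psi(x,\bar z)$ there is a formula $\delta(\bar z)$, over the same parameters, expressing that $\psi(x,\bar z)$ is generic. For (i), replace $\psi$ by $\psi\wedge\neg\delta$. In (ii), $\delta$ has no solution in $\Gamma$ by Fact \ref{generic}, so it has none in $\G$.

\section{Main results}

We keep the notation $\Gamma,T,H,\Tr$ from above. The proofs are based on the words
$$w_{n}(y,t)=y\,t\,y^{-1}t^{2}\,y\,t^{3}\cdots y^{(-1)^{n+1}}t^{n}.$$
We also put
$$E(y',y,t)=(y'\,t\,y'^{-1}\,t)^{-3}\,w_{9}(y,t).$$

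\begin{Lemma}\label{tree}
Let $a\in\Gamma\setminus\{1\}$ and $g,h\in H$.
\newline
(i) For nonzero integers $k_{1},\ldots,k_{n}$, we have $|h\,a^{k_{1}}h^{-1}a^{k_{2}}\cdots h^{(-1)^{n+1}}a^{k_{n}}|=n|h|$.
\newline
(ii) Suppose $h\notin\Gamma$, and let $I=[v,w_{n}(h,a)v]$. If $J\subseteq I$ is a segment of length at least $4|h|$, and $s\in H$ satisfies $sJ\subseteq I$, then $s=1$.
\newline
(iii) $|E(g,h,a)|\geq |g|+|h|$.
\end{Lemma}
\noindent
{\em Proof.} (i) We may assume $\ell=|h|\geq 1$. Put $h_{i}=h^{(-1)^{i+1}}$, $q_{0}=1$, $q_{i}=q_{i-1}h_{i}a^{k_{i}}$ and $v_{i}=q_{i}v$. Then
$$[v_{i},v_{i+1}]=q_{i}[v,h_{i+1}v], \eqno(1)$$
which has length $\ell$. For $0<i<n$ we have $v_{i-1}=q_{i}a^{-k_{i}}h_{i+1}v$. So the nontrivial element $r_{i}=q_{i}a^{k_{i}}q_{i}^{-1}$ fixes $v_{i}$ and takes $v_{i-1}$ to $v_{i+1}$. As $r_{i}$ fixes no edge, $[v_{i},v_{i-1}]$ and $[v_{i},v_{i+1}]$ start with different edges. Hence the path through $v_{0},\ldots,v_{n}$ does not backtrack, and $d(v_{0},v_{n})=n\ell$.

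\vspace{2mm}
\noindent
(ii) Use the same notation, with $k_{i}=i$. Call $v_{1},\ldots,v_{n-1}$ the {\em junctions}. The {\em turn} at an interior vertex of $I$ is the unordered pair of edges of $I$ at that vertex.

\vspace{2mm}
\noindent
{\em Claim.} The turns at distinct junctions lie in distinct $H$-orbits.
\newline
{\em Proof.} The turn at $v_{i}$ has the form $\{\epsilon,r_{i}\epsilon\}$. Suppose $f\in H$ takes it to the turn at $v_{j}$. Since $H$ acts freely on edges, $fr_{i}f^{-1}=r_{j}^{\pm1}$. So $a^{i}$ is conjugate to $a^{\pm j}$, whence $i=j$.

\vspace{2mm}
\noindent
The interior of $J$ contains $v_{i}$ and $v_{i+2}$ for some $i$. Their images under $s$ are interior vertices of $I$ at distance $2\ell$, so both or neither are junctions. By (1), $q_{j+2}q_{j}^{-1}$ takes $[v_{j},v_{j+1}]$ to $[v_{j+2},v_{j+3}]$, shifting it along $I$ by $2\ell$. So if neither image were a junction, the turns at the two images would be in the same orbit. The same would then hold for the turns at $v_{i}$ and $v_{i+2}$, contrary to the Claim. Thus both images are junctions, and by the Claim again $s$ fixes $v_{i}$ and $v_{i+2}$. So $s$ fixes an edge, and $s=1$.

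\vspace{2mm}
\noindent
(iii) Let $f=gag^{-1}a$. By (i), $|f^{j}|=2j|g|$ for $j\geq 1$, and $|w_{9}(h,a)|=9|h|$. Let $K$ be the common initial segment of $[v,f^{3}v]$ and $[v,w_{9}(h,a)v]$, and let $m$ be its length.

We claim that $m\leq 2|g|+4|h|$. Otherwise $m>0$, so $g,h\notin\Gamma$ and $f\neq 1$. Now $f$ shifts $[v,f^{2}v]$ along $[v,f^{3}v]$ by $2|g|$. So it takes the initial segment of $K$ of length $4|h|$ into $K$, contradicting (ii). Therefore
$$|E(g,h,a)|=6|g|+9|h|-2m\geq 2|g|+|h|.$$
The lemma is proved.

\vspace{5mm}
\noindent
This is already enough to treat types over $\emptyset$. Fact \ref{km} is not needed here.

\begin{Theorem}\label{empty}
For every $c\in\G\setminus\{1\}$ there is an independent set $\{b_{i}:i<\omega\}$ of realizations of $p_{0}$ such that $c$ forks with each $b_{i}$ over $\emptyset$. Hence every nonalgebraic type over $\emptyset$ of a tuple from $\G$ has infinite preweight and is nonorthogonal to $p_{0}$.
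\end{Theorem}
\noindent
{\em Proof.} Let $\{s_{i}:i<\omega\}$ be an independent set of realizations of $p_{0}$. Any finitely many of the equations
$$t_{j}=E(s_{j},t_{j+1},c)\qquad (j<\omega) \eqno(2)$$
can be solved for the $t_{j}$ by backward substitution. So by saturation they have a common solution. Put
$$u=t_{0}ct_{0}^{-1},\qquad b_{i}=us_{i}u^{-1}.$$
Conjugation by $u$ is an automorphism of $\G$, so the $b_{i}$ are independent realizations of $p_{0}$.

Let $\psi_{i}(x,z)$ say that $z\neq 1$ and that there exist $s_{0},\ldots,s_{i},t_{0},\ldots,t_{i+1},u$ such that $t_{j}=E(s_{j},t_{j+1},z)$ for $j\leq i$, $u=t_{0}zt_{0}^{-1}$ and $x=us_{i}u^{-1}$. By (2), $\psi_{i}(b_{i},c)$ holds.

\vspace{2mm}
\noindent
{\em Claim.} $\psi_{i}$ is small.
\newline
{\em Proof.} We use Fact \ref{small}(ii). Suppose that $\psi_{i}(e,a)$ holds in $\Gamma*\gen{e}$ for some $a\in\Gamma$, and let $s_{j},t_{j},u$ now denote witnesses in that group. By Lemma \ref{tree}(iii),
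$$|s_{i}|\leq |t_{i}|\leq\cdots\leq |t_{0}|. \eqno(3)$$
Let $L$ be the axis of $e$ in $\Tr$. It passes through $v$, its edges are coherently oriented, and $e$ translates it by $1$.

We check that $d(uv,L)\geq|t_{0}|$. We may assume $|t_{0}|\geq 1$. The element $u=t_{0}at_{0}^{-1}$ fixes $t_{0}v$ and no edge. So $t_{0}v$ is the midpoint of $[v,uv]$, and $u$ takes one of the two edges of this segment at $t_{0}v$ to the other. These edges therefore both point towards $t_{0}v$ or both point away from it, and cannot both lie on $L$. Hence $L\cap[v,uv]\subseteq[v,t_{0}v]$, which gives the inequality. Now
$$|s_{i}|=|u^{-1}eu|=d(uv,euv)=1+2d(uv,L)>|t_{0}|,$$
contradicting (3).

\vspace{2mm}
\noindent
By the Claim, $b_{i}$ is not generic over $c$, so it forks with $c$. For the last sentence of the theorem, note that a nonalgebraic tuple has a nontrivial coordinate. This finishes the proof.

\vspace{5mm}
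\noindent
Conjugation is no longer available over parameters, and we must look at arbitrary nongeneric sets. By an {\em $n$-test tuple} in $H^{k}$ we mean a tuple
$$(w_{n}(h_{1},a),\ldots,w_{n}(h_{k},a))$$
where $a\in\Gamma\setminus\{1\}$ and $h_{i}\in(\Gamma*\gen{e_{i}})\setminus\Gamma$ for each $i$.

\begin{Lemma}\label{test}
Let $Z\subseteq H^{k}$ be nongeneric and definable with parameters from $H$. Then for all sufficiently large $n$, $Z$ contains no $n$-test tuple.
\end{Lemma}
\noindent
{\em Proof.} We first treat translates of repetitive sets.

\vspace{2mm}
\noindent
{\em Claim.} Let $P\subseteq H^{k}$ be repetitive and $\bar u\in H^{k}$. For all sufficiently large $n$, $\bar uP$ contains no $n$-test tuple.
\newline
{\em Proof.} Let $N,\lambda,\mu$ be as in Definition \ref{rep}. Choose an integer $R$ such that a $(\lambda,\mu)$-quasigeodesic has no closed subpath of length greater than $R$. Choose an integer $D_{0}$ such that every such path lies within $D_{0}$ of a geodesic with the same endpoints. Put $D=D_{0}+\max_{i}|u_{i}|$, and let
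$$n\geq D+N(4+2D+R).$$

Suppose that $w_{n}(h_{i},a)=u_{i}p_{i}$ for $i\leq k$, with $\bar p\in P$ and $a,h_{i}$ as in the definition of a test tuple. Take words $\tilde p_{i}$ and an index $j$ as in Definition \ref{rep}. Let $\gamma_{i}$ be the path in the Cayley graph which starts at $u_{i}$ and is labelled $\tilde p_{i}$. Its projection to $\Tr$ lies within $D$ of $I_{i}=[v,w_{n}(h_{i},a)v]$. All edges of $I_{i}$ have colour $i$.

Let $\ell=|h_{j}|\geq 1$. By Lemma \ref{tree}(i), $|p_{j}|\geq n\ell-D$. So one of the at most $N$ subwords making up $\tilde p_{j}$ represents an element $q$ with
$$|q|\geq (n\ell-D)/N\geq 4\ell+2D+R.$$
This subword is not a single letter, so it is a piece. Let $\sigma$ be the corresponding subpath of $\gamma_{j}$, and let $\sigma'$ be the subpath of some $\gamma_{j'}$ given by a different occurrence. There is $s\in H$ taking $\sigma$ to $\sigma'$ or to the reverse of $\sigma'$.

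Join the projections of the endpoints of $\sigma$ by a segment in $\Tr$, and remove a subsegment of length $D$ from each end. The remaining segment $J$ has length $|q|-2D\geq 4\ell$. The two projected endpoints are within $D$ of $I_{j}$, so $J\subseteq I_{j}$. For the same reason $sJ\subseteq I_{j'}$. Comparing colours gives $j'=j$, and then Lemma \ref{tree}(ii) gives $s=1$.

Thus two different occurrences trace the same path, up to reversal. Parametrize $\gamma=\gamma_{j}$ by arc length, and let the occurrences occupy $[t,t+m]$ and $[t',t'+m]$, with $t\leq t'$. Here $m\geq|q|>R$. If their directions are opposite, then $\gamma(t)=\gamma(t'+m)$, contradicting the choice of $R$. If their directions agree, then $r=t'-t>0$, and $\gamma(t+i)=\gamma(t+i+r)$ for $0\leq i\leq m$. Iterating, $\gamma(t)=\gamma(t+m')$, where $m'$ is the least multiple of $r$ exceeding $m$. This is again a contradiction, and the Claim is proved.

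\vspace{2mm}
\noindent
The complement of $Z$ is generic, so finitely many of its left translates cover $H^{k}$. Since $n$-test tuples exist for every $n$, the Claim shows that this complement is not repetitive. By Fact \ref{km}, $Z$ is repetitive, and the Claim with $\bar u=1$ proves the lemma.

\vspace{5mm}
\noindent
The next proposition is the main step. It says that, for a given formula and large $n$, {\em no} value of $w_{n}(y,a)$ can make a generic element fork by means of that formula.

\begin{Proposition}\label{key}
Let $\phi(x,y,\bar z)$ be a small formula without parameters, where $y$ is of the group sort. Then for all sufficiently large $n$ the following holds: for every $a\neq 1$ and every $\bar c$ in $\G$, the formula
$$\exists y\;\phi(x,w_{n}(y,a),\bar c)$$
is nongeneric.
\end{Proposition}
\noindent
{\em Proof.} We eliminate $\bar c$ by considering several solutions at once.

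\vspace{2mm}
\noindent
{\em Claim.} There is $k\geq1$ such that, if $g_{1},d_{1},\ldots,g_{k},d_{k}$ are independent realizations of $p_{0}$, then $\exists\bar z\bigwedge_{i\leq k}\phi(g_{i},d_{i},\bar z)$ is false.
\newline
{\em Proof.} Suppose not, and take an independent set $\{g_{i},d_{i}:i<\omega_{1}\}$ of realizations of $p_{0}$. By stationarity of $p_{0}$ and compactness, there is a finite tuple $\bar c$ with $\phi(g_{i},d_{i},\bar c)$ for all $i$. By local character, there is $\alpha<\omega_{1}$ such that $\bar c$ is independent from the whole set over $B=\{g_{i},d_{i}:i<\alpha\}$. Then $g_{\alpha}$ is generic over $Bd_{\alpha}$ and independent from $\bar c$ over $Bd_{\alpha}$. So it is generic over $d_{\alpha}\bar c$, although $\phi$ is small. This is a contradiction.

\vspace{2mm}
\noindent
Form $H$ with this value of $k$, and let $Z\subseteq H^{k}$ be defined by the following formula in $y_{1},\ldots,y_{k}$:
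$$\exists\bar z\bigwedge_{i\leq k}\phi(e_{i},y_{i},\bar z).$$
If $\bar d\in\G^{k}$ is generic over $H$, then the $e_{i}$ and $d_{i}$ together are independent generics, so $\bar d$ does not satisfy this formula. Hence $Z$ is nongeneric. By Lemma \ref{test}, $Z$ contains no $n$-test tuple once $n$ is large enough. Fix any such $n$.

By Fact \ref{small}(ii), it suffices to show that there are no $a\neq 1$ and $\bar c$ in $\Gamma$, and $h\in\Gamma*\gen{e}$, such that
$$\Gamma*\gen{e}\models\phi(e,w_{n}(h,a),\bar c).$$
Suppose that there are. As $e$ is generic over $\Gamma$ and $\phi$ is small, $h\notin\Gamma$. Let $h_{i}$ be the image of $h$ under the isomorphism $\Gamma*\gen{e}\to\Gamma*\gen{e_{i}}$ which fixes $\Gamma$ and takes $e$ to $e_{i}$. Since $\Gamma*\gen{e_{i}}$ is elementary in $H$, we get
$$H\models\phi(e_{i},w_{n}(h_{i},a),\bar c)\quad\mbox{for all }i\leq k,$$
with the same $\bar c$. So $Z$ contains an $n$-test tuple. This contradiction proves the proposition.

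\begin{Theorem}\label{main}
Let $A$ be a subset of $\G$ and $c$ a tuple from $\G$. Suppose that $c$ forks over $A$ with some element which is generic over $A$. Then there is an $A$-independent set $\{b_{i}:i<\omega\}$ of elements generic over $A$, such that $c$ forks with each $b_{i}$ over $A$. In particular $tp(c/A)$ has infinite preweight.

The same holds for $A$ and $c$ in $\G^{eq}$, provided that $A$ contains a nontrivial element of $\G$.
\end{Theorem}
\noindent
{\em Proof.} If $A\subseteq\{1\}$ and $c$ is a tuple from $\G$, then $c$ has a nontrivial coordinate, and Theorem \ref{empty} applies. So we may assume that $A$ contains a group element $a\neq 1$.

We construct $b_{i}$ and $g_{i}$ inductively so that
\begin{quote}
$(*)_{i}$\quad $b_{0},\ldots,b_{i-1},g_{i}$ are generic over $A$ and $A$-independent, and none of them is generic over $Ac$.
\end{quote}
The hypothesis provides $g_{0}$. Assume $(*)_{i}$. By Fact \ref{small}(i), $\theta(g_{i},\bar d)$ holds for some small $\theta(x,\bar z)$ and some $\bar d$ from $Ac$. The formula $\theta(xy^{-1},\bar z)$ is small too, as its instances are translates of instances of $\theta$. Choose $n$ so that the conclusion of Proposition \ref{key} holds for this formula with both $n$ and $n+1$. Let $B=A\cup\{b_{0},\ldots,b_{i-1}\}$, take $h$ generic over $Bg_{i}$, and put
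$$b_{i}=g_{i}\,w_{n}(h,a),\qquad g_{i+1}=g_{i}\,w_{n+1}(h,a).$$

\noindent
{\em Claim 1.} $b_{i}$ is generic over $B$, and $g_{i+1}$ is generic over $Bb_{i}$.
\newline
{\em Proof.} By symmetry of independence, $g_{i}$ is generic over $Bh$. Hence so is its translate $b_{i}$. By symmetry again, $h$ is generic over $Bb_{i}$. Hence so is $g_{i+1}=b_{i}h^{\pm1}a^{n+1}$.

\vspace{2mm}
\noindent
{\em Claim 2.} Neither $b_{i}$ nor $g_{i+1}$ is generic over $Ac$.
\newline
{\em Proof.} They satisfy $\exists y\,\theta(x\,w_{m}(y,a)^{-1},\bar d)$ with $m=n$ and $m=n+1$ respectively. These formulas are over $Ac$, and they are nongeneric by the choice of $n$.

\vspace{2mm}
\noindent
Claims 1 and 2 give $(*)_{i+1}$. The resulting set $\{b_{i}:i<\omega\}$ is as required.

\begin{Corollary}\label{orth}
In $T^{eq}$, every complete type which is nonorthogonal to $p_{0}$ has infinite weight. Equivalently, $p_{0}$ is orthogonal to every type of finite weight.
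\end{Corollary}
\noindent
{\em Proof.} Let $q$ be nonorthogonal to $p_{0}$. So there are a set $B$, a realization $c$ of a nonforking extension of $q$ to $B$, and an element $g$ generic over $B$, such that $c$ forks with $g$ over $B$. Take $a$ generic over $Bcg$. Then $tp(c/Ba)$ is a nonforking extension of $q$, and $g$ is generic over $Ba$ but not over $Bac$. By Theorem \ref{main}, $tp(c/Ba)$ has infinite preweight.

\begin{Remark}
The corollary does not follow formally from $p_{0}$ having infinite weight. Let $M$ be a free abelian group of infinite rank. Its generic type has infinite weight, as witnessed by the images of a generic element in the groups $M/pM$, $p$ prime. Yet it is nonorthogonal to the generic type of $M/2M$, which has weight $1$.
\end{Remark}

Finally we show that the converse of Corollary \ref{orth} is false.

\begin{Theorem}\label{converse}
In $T_{fg}$ there is a $1$-type over $F_{2}$ of infinite preweight, all of whose extensions are orthogonal to $p_{0}$.
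\end{Theorem}
\noindent
{\em Proof.} Let $\Gamma=F_{2}$, with basis $\{a,b\}$, and let $C$ be the centralizer of $b$ in $\G$.

\vspace{2mm}
\noindent
{\em Claim 1.} If $g$ is generic over $B\supseteq F_{2}$ and $u\in C$, then $g$ is generic over $Bu$.
\newline
{\em Proof.} Let $\phi(x,y,\bar z)$ be small and without parameters. The centralizer of $b$ in $F_{2}*\gen{e}$ is contained in $F_{2}$. So by Facts \ref{generic} and \ref{small}(ii), the formula $\exists y\,(yb=by\wedge\phi(x,y,\bar z))$ is small. Now use Fact \ref{small}(i).

\vspace{2mm}
\noindent
{\em Claim 2.} For odd $n\geq 5$, the map $(y,u)\mapsto w_{n}(y,a)u$ is injective on $\G\times C$.
\newline
{\em Proof.} The statement is first order, so we check it in $F_{2}$, where $u=b^{j}$. A {\em syllable} of a reduced word is a maximal nonempty subword which is a power of $a$ or of $b$. If $y=a^{k}$, the value is $a^{k+n(n+1)/2}b^{j}$. This has at most two syllables and determines $k$ and $j$.

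Otherwise write $y=a^{k}ra^{l}$, where $r$ begins and ends with a nonzero power of $b$ and has $\sigma\geq1$ syllables. The value is
$$a^{k}\,(r\,a\,r^{-1}a^{2}\,r\cdots a^{n-1}\,r)\,a^{l+n}b^{j}.$$
The bracket is reduced as written and has $n(\sigma+1)-1$ syllables. So the number of syllables of the value differs from $n(\sigma+1)$ by at most $2$. As $n\geq5$, this number exceeds $2$ and determines $\sigma$. We can then read off $k$ and $r$ from the beginning of the reduced word, and these determine $l$ and $j$.

\vspace{2mm}
\noindent
List the small formulas $\phi(x,y,\bar z)$ without parameters as $\phi_{1},\phi_{2},\ldots$. Define terms with the constant $a$ by $t_{0}(y)=y$ and
$$t_{k}(y,u_{1},\ldots,u_{k})=t_{k-1}(w_{n_{k}}(y,a)u_{k},u_{1},\ldots,u_{k-1}).$$
Here $n_{k}\geq 5$ is odd, and is large enough for Proposition \ref{key} applied to the small formula
$$\phi_{k}(x,\,t_{k-1}(yu_{k},u_{1},\ldots,u_{k-1}),\,\bar z),$$
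in which $a$ and the $u_{i}$ are treated as further parameter variables. Thus
$$\exists y\;\phi_{k}(x,t_{k}(y,\bar u),\bar c)\quad\mbox{is nongeneric for all }\bar u,\bar c. \eqno(4)$$
By Claim 2 and induction, $t_{k}$ is injective on $\G\times C^{k}$.

As $C$ is infinite, there is an $F_{2}$-independent set $\{c_{i}:i\geq1\}$ of elements of $C$, none algebraic over $F_{2}$. The definable sets $t_{k}(\G,c_{1},\ldots,c_{k})$ are nonempty and decreasing, so some $d$ lies in all of them. Let $q=tp(d/F_{2})$. By injectivity, each $c_{k}$ is definable over $F_{2}d$, and so forks with $d$ over $F_{2}$. Thus $q$ has infinite preweight.

\vspace{2mm}
\noindent
{\em Claim 3.} If $g$ is generic over $B\supseteq F_{2}$ and $d'$ realizes $q$, then $g$ is generic over $Bd'$.
\newline
{\em Proof.} Otherwise $\phi_{k}(g,d',\bar c)$ holds for some $k$ and some $\bar c$ from $B$. As $d'$ realizes $q$, we have $d'=t_{k}(h,\bar u)$ for some $h\in\G$ and $\bar u\in C^{k}$. By repeated use of Claim 1, $g$ is generic over $B\bar u$. But $g$ satisfies the formula in (4), a contradiction.

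\vspace{2mm}
\noindent
By Claim 3, every extension of $q$ is orthogonal to $p_{0}$. The theorem is proved.

\begin{Remark}
We do not obtain a classification of the types of finite weight. By Corollary \ref{orth} they are all orthogonal to $p_{0}$, and by Theorem \ref{converse} this condition does not characterize them. It would be interesting to know which of the types orthogonal to $p_{0}$ have finite weight.
\end{Remark}

\end{document}
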